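\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title{A one-step construction of additive perfect codes in Doob graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Doob graph $D(m,n'+n'')$ is a Cayley graph on $\Z_4^{2m}\times\Z_2^{2n'}\times\Z_4^{n''}$, and the subgroups of this group are its additive codes. Shi, Huang, and Krotov, completing work of Krotov, determined the triples $(m,n',n'')$ for which an additive $1$-perfect code exists. We give a short self-contained proof of their theorem. All parameters are obtained in one step, without recursion, from either the trivial group or $\Z_4^3$, and the case of $\Z_4^3$ comes down to two identities. Additionally, we give a closed formula for quasi-cyclic additive $1$-perfect codes.
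\end{abstract}

\section{Introduction}

A set of vertices of a graph is a \emph{$1$-perfect code} if every ball of radius $1$ contains exactly one of its elements. For a family of distance-regular graphs, the first questions are which members contain such a code and whether the code can be given an algebraic structure.

The Doob graph $D(m,n)$, a product of $m>0$ Shrikhande graphs and $n$ complete graphs $K_4$, has the same intersection array as the quaternary Hamming graph of diameter $2m+n$. Koolen and Munemasa \cite{KM} found the first $1$-perfect codes in Doob graphs, and Krotov \cite{K20} settled the existence problem for unrestricted codes. An additive $1$-perfect code has a group of syndromes $\Z_4^\Delta\times\Z_2^\Gamma$. Krotov \cite{K16} derived necessary conditions on its parameters and proved them sufficient for even $\Delta$. Shi, Huang, and Krotov \cite{SHK} proved them sufficient for odd $\Delta$. They begin with a $3\times22$ check matrix, raise $\Delta$ by a recursion through the Galois rings $\mathrm{GR}(4^{\Delta-2})$, follow that recursion to find columns that can be exchanged, and raise $\Gamma$ by a further construction.

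In this paper we prove the whole characterization with one construction. We write the group of syndromes as $A\times B$, where $A$ is trivial or $\Z_4^3$ and $B$ is a module over $\Z_4[\omega]$, $\omega^2+\omega+1=0$. The action of $\omega$ on $B$ deals with all syndromes outside $A$ at once, whatever $\Gamma$ and $\Delta$ are. We choose its orbit representatives compatibly with doubling, so that every exchange needed to vary $n''$ is automatically available.

Several ingredients are known. The translation into partitions and the necessity argument come from \cite{K16} (see also \cite{SHK,SLKO}). So do the use of $\omega$ and the exchange of two blocks for three; for even $\Delta$, our construction is essentially the one given there. Lifting zero-sum triples by a map $\theta$ such that $\theta$ and $1+\theta$ are both bijective is a standard device for partial spreads \cite{Beu} and zero-sum partitions \cite{Zeng,CS}, and it is used in \cite{SHK} in the form of two units whose sum is a unit. Our contribution is the single step that replaces the separate constructions of \cite{K16,SHK}, together with a description of the initial case that needs no matrix. No result of these papers is assumed.

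Section~2 fixes notation and proves necessity. Section~3 contains the construction and the main theorem. Section~4, which is not needed for that theorem, treats quasi-cyclic codes. Section~5 concludes.

\section{Preliminaries}

\subsection{The ring $\Z_4[\omega]$}

Let $E=\Z_4[\omega]$, where $\omega^2+\omega+1=0$. As additive groups, $E\cong\Z_4^2$ and $2E\cong\Z_2^2$. Put
\[
\Omega=\{1,\omega,\omega^2\},\qquad \psi=1+2\omega=\omega-\omega^2,\qquad\text{so that }\psi^2=1.
\]
The difference of two distinct elements of $\Omega$ has the form $\pm r\psi$ with $r\in\Omega$, and so is a unit. Hence the group $\Omega$ acts freely on the nonzero elements of every $E$-module. The set $\{0\}\cup\Omega$ represents $E/2E$, and $1+2E=\{\pm1,\pm\psi\}$. Therefore
\begin{equation}\label{eq:E}
E=\{0\}\sqcup2\Omega\sqcup\Omega\sqcup(-\Omega)\sqcup\psi\Omega\sqcup(-\psi\Omega).
\end{equation}

\subsection{The Doob graph as a Cayley graph}

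The Shrikhande graph is the Cayley graph on $\Z_4^2$ with connecting set $\{\pm(1,0),\pm(0,1),\pm(1,1)\}$. The graph $K_4$ is the Cayley graph on either $\Z_2^2$ or $\Z_4$ with all nonzero elements in the connecting set. The Cartesian product of $m$, $n'$, and $n''$ copies of these three Cayley graphs is denoted by $D(m,n'+n'')$. Its vertex set is the group
\[
V=\Z_4^{2m}\times\Z_2^{2n'}\times\Z_4^{n''},
\]
and an \emph{additive code} is a subgroup of $V$. We allow $m=0$, but exclude the triple $(m,n',n'')=(0,0,1)$ throughout; it gives the graph $K_4$, which is not a Doob graph.

\subsection{Additive $1$-perfect codes and block partitions}

Let $G$ be a finite abelian group with $4G=0$. An \emph{involution} is an element of order $2$. We consider three kinds of \emph{blocks} in $G$:
\begin{itemize}
\item a \emph{hexagon} is a set $\{\pm a,\pm b,\pm(a+b)\}$ of six distinct elements;
\item a \emph{line} is a set $\{a,b,a+b\}$, where $a$ and $b$ are distinct involutions;
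\item a \emph{ray} is a set $\{a,2a,3a\}$, where $a$ has order $4$; we say that $a$ generates it.
\end{itemize}
A \emph{block partition} of a subset of $G$ is a partition of it into blocks.

\begin{lemma}\label{l:part}
There is an additive $1$-perfect code in $D(m,n'+n'')$ if and only if, for some finite abelian group $G$ with $4G=0$, the set $G\setminus\{0\}$ can be partitioned into $m$ hexagons, $n'$ lines, and $n''$ rays.
\end{lemma}

\begin{proof}
Let $U\subseteq V$ be the ball of radius $1$ centered at $0$. A subgroup is $1$-perfect if and only if each of its cosets meets $U$ exactly once. So the additive $1$-perfect codes are the kernels of the homomorphisms $V\to G$ that map $U$ bijectively onto $G$.

A homomorphism is specified by the images of the unit vectors, that is, by the columns of a check matrix. They are arbitrary, except that those of the $\Z_2$-coordinates must have order at most $2$. The neighbors of $0$ in a factor $\Z_4^2$, $\Z_2^2$, or $\Z_4$ are sent to $\pm a,\pm b,\pm(a+b)$, to $a,b,a+b$, or to $a,2a,3a$, respectively, where $a$ and $b$ denote the columns of that factor. Bijectivity on $U$ says exactly that these sets form a block partition of $G\setminus\{0\}$.
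\end{proof}

Every such group is isomorphic to $\Z_4^\Delta\times\Z_2^\Gamma$ for some $\Gamma,\Delta\ge0$.

\begin{lemma}\label{l:nec}
Let $G=\Z_4^\Delta\times\Z_2^\Gamma$. If $G\setminus\{0\}$ is partitioned into $m$ hexagons, $n'$ lines, and $n''$ rays, then
\begin{align}
2m+n'+n''&=(2^{\Gamma+2\Delta}-1)/3,\label{c1}\\
3n'+n''&=2^{\Gamma+\Delta}-1,\label{c2}\\
n''&\le2^\Delta-1,\qquad n''\ne1.\label{c3}
\end{align}
\end{lemma}

\begin{proof}
Counting nonzero elements gives \eqref{c1}. A hexagon, a line, and a ray contain $0$, $3$, and $1$ involutions, respectively, which gives \eqref{c2}. The involution of a ray lies in $2G\setminus\{0\}$, so $n''\le2^\Delta-1$. Suppose that $n''=1$. Every line sums to zero, so the sum of all involutions is nonzero. But the elements of $\Z_2^{\Gamma+\Delta}$ sum to zero unless $\Gamma+\Delta=1$. Thus $G=\Z_4$, and we have the excluded triple $(0,0,1)$.
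\end{proof}

\section{Main construction}

We first partition $\Z_4^3$, then show how to pass from a group $A$ to $A\times B$ for any finite $E$-module $B$, and finally deduce the theorem.

\subsection{The case $\Gamma=0$, $\Delta=3$}

\begin{proposition}\label{p:base}
The set $\Z_4^3\setminus\{0\}$ has a block partition with exactly $4$ rays, and another with exactly $7$ rays.
\end{proposition}

\begin{proof}
Identify $\Z_4^3$ with $\Z_4\times E$. For each $r\in\Omega$, the identities
\[
(1,r)+(1,2\omega r)=(2,\psi r),\qquad
(1,\omega\psi r)+(1,-\omega^2\psi r)=(2,r)
\]
give two sets of the form $\{\pm a,\pm b,\pm(a+b)\}$. Take these six sets and the four rays generated by $(1,0)$ and $(1,-r)$, $r\in\Omega$. Their elements with first coordinate $1$ and $2$ have the second coordinates
\[
r,\ \ 2\omega r,\ \ \omega\psi r,\ \ -\omega^2\psi r,\ \ 0,\ \ -r
\qquad\text{and}\qquad
\pm\psi r,\ \ \pm r,\ \ 0,\ \ 2r\qquad(r\in\Omega),
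\]
respectively. By \eqref{eq:E}, each list runs through $E$ exactly once. The elements with first coordinate $3$ are the negatives of those with first coordinate $1$. So we have a block partition of the complement of $\{0\}\times E$, with four rays.

It remains to partition $E\setminus\{0\}$. Take the hexagon $\pm\psi\Omega$, together with either the hexagon $\pm\Omega$ and the line $2\Omega$, or the three rays generated by the elements of $\Omega$.
\end{proof}

\subsection{The extension step}

\begin{proposition}\label{p:step}
Let $A$ be a finite abelian group with $4A=0$, and let $\theta$ be an automorphism of $A$ such that $1+\theta$ is also an automorphism. Let $B$ be a finite $E$-module, put $G=A\times B$, and identify $A$ with $A\times\{0\}$. Then for every integer $t$ with $0\le3t\le|2G|-|2A|$, the set $G\setminus A$ has a block partition with exactly $3t$ rays.
\end{proposition}

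\begin{proof}
Choose one involution from each $\Omega$-orbit of involutions of $B$. Let $P$ be the set of all $b\in B$ such that $b$ or $2b$ is a chosen involution. For every $b\ne0$, exactly one of $b$, $2b$ is an involution, so exactly one element of $\Omega b$ lies in $P$. Thus $B\setminus\{0\}=P\sqcup\omega P\sqcup\omega^2P$. The definition of $P$ also shows that the set $X=A\times P$ satisfies
\begin{equation}\label{eq:X}
-X=X,\qquad\text{and}\qquad 2x\in X\ \Longrightarrow\ x\in X.
\end{equation}

For $x=(a,b)\in G$, put
\[
x'=(\theta a,\ \omega b),\qquad x''=-x-x'=\bigl(-(1+\theta)a,\ \omega^2b\bigr),\qquad T(x)=\{x,x',x''\}.
\]
The maps $x\mapsto x'$ and $x\mapsto x''$ are automorphisms of $G$ that send $X$ onto $A\times\omega P$ and $A\times\omega^2P$. Hence the zero-sum triples $T(x)$, $x\in X$, partition $G\setminus A$. If $2x=0$, then $T(x)$ is a line. Otherwise $T(x)$ and $T(-x)=-T(x)$ are two different triples of this partition, and we merge them into a hexagon. This gives a block partition with no rays.

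Automorphisms preserve $2G$, so $2G\setminus2A$ is the union of the lines $T(y)$ with $y\in X\cap2G$. There are $(|2G|-|2A|)/3$ of them; select any $t$. For each selected $y$, choose $x$ with $2x=y$. By \eqref{eq:X}, $x\in X$, so the hexagon $T(x)\cup T(-x)$ belongs to our partition, and different $y$ give different hexagons. The union of this hexagon and the line $T(y)$ is
\[
T(x)\cup T(2x)\cup T(3x)=\{x,2x,3x\}\cup\{x',2x',3x'\}\cup\{x'',2x'',3x''\}.
\]
Replacing the two blocks by these three rays, for each selected $y$, completes the proof.
\end{proof}

\subsection{Arbitrary $\Gamma$ and $\Delta$}

\begin{theorem}[\cite{K16,SHK}]\label{t:main}
The graph $D(m,n'+n'')$ on $\Z_4^{2m}\times\Z_2^{2n'}\times\Z_4^{n''}$ has an additive $1$-perfect code if and only if \eqref{c1}--\eqref{c3} hold for some nonnegative integers $\Gamma$ and $\Delta$.
\end{theorem}

\begin{proof}
Necessity follows from Lemmas~\ref{l:part} and~\ref{l:nec}. Conversely, assume \eqref{c1}--\eqref{c3}. Then $\Gamma$ is even by \eqref{c1}, and $n''\equiv2^\Delta-1\pmod3$ by \eqref{c2}. Let $G=\Z_4^\Delta\times\Z_2^\Gamma$, so that $|2G|=2^\Delta$. It suffices to find a block partition of $G\setminus\{0\}$ with exactly $n''$ rays. Indeed, by Lemma~\ref{l:nec} it then has $m$ hexagons and $n'$ lines, and Lemma~\ref{l:part} applies.

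If $\Delta$ is even, then $3$ divides $n''$. Apply Proposition~\ref{p:step} with $A=0$, $B=E^{\Delta/2}\times(2E)^{\Gamma/2}$, and $3t=n''\le2^\Delta-1$.

If $\Delta$ is odd, then $n''\equiv1\pmod3$, so \eqref{c3} gives $n''\ge4$ and $\Delta\ge3$. Take
\[
A=\Z_4^3,\qquad \theta(u,v,w)=(v,\,w,\,u+v),\qquad B=E^{(\Delta-3)/2}\times(2E)^{\Gamma/2}.
\]
Both $\theta$ and $1+\theta\colon(u,v,w)\mapsto(u+v,\,v+w,\,u+v+w)$ have trivial kernel. Proposition~\ref{p:base} partitions $A\setminus\{0\}$ with $4$ or $7$ rays, and Proposition~\ref{p:step} partitions $G\setminus A$ with any of $0,3,\dots,2^\Delta-8$ rays. Together they give every $n''\in\{4,7,\dots,2^\Delta-1\}$.
\end{proof}

\section{Quasi-cyclic $1$-perfect codes}

Quasi-cyclic codes with $\Gamma=n'=0$ were found for $\Delta=3$ in \cite{K16}, for $\Delta=5,7$ in \cite{SHK}, and for all odd $\Delta\ge3$ by Shi, Li, Krotov, and \"Ozbudak \cite{SLKO}, who solve quadratic equations for each class of cyclotomic cosets. We show that such codes can also be read off from the expansion of $(x+y+z)^2$.

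Let $\Delta\ge3$ be odd. The Galois ring $R=\mathrm{GR}(4^\Delta)$ is a commutative ring with additive group $\Z_4^\Delta$ such that $F=R/2R$ is a field (see \cite[Ch.~6]{Wan}). For $x\in F$, let $[x]\in R$ and $2x\in R$ denote the square and the double of a lift of $x$. Neither depends on the lift. The elements $[x]$ form the Teichm\"uller set.

\begin{proposition}\label{p:qc}
The rays generated by $[x]$, $x\in F^*$, and the sets
\[
\pm\bigl\{\,[x]+2yz,\ \ [y]+2zx,\ \ [z]+2xy\,\bigr\},
\]
one for each zero-sum $3$-subset $\{x,y,z\}$ of $F^*$, form a block partition of $R\setminus\{0\}$. It is invariant under multiplication by $[c]$, $c\in F^*$, and under all ring automorphisms of $R$.
\end{proposition}

\begin{proof}
The sum of the three displayed elements is the square of a sum of lifts of $x$, $y$, $z$. That sum of lifts lies in $2R$, so its square is $0$. Thus each set has the form $\{\pm a,\pm b,\pm(a+b)\}$.

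The rays cover each involution $2x^2$ once. An element outside $2R$ can be written uniquely as $[x]+2x^2s$ with $x\in F^*$ and $s\in F$, and negation replaces $s$ by $s+1$. Fix $x$. The zero-sum $3$-subsets containing $x$ are $\{x,xu,x(u+1)\}$ with $u\notin\F_2$, and such a subset contributes the values $s=u^2+u$ and $s=u^2+u+1$. The ray contributes $s=0,1$, which corresponds to $u\in\F_2$. The additive map $u\mapsto u^2+u$ has kernel $\F_2$, and its image does not contain $1$, because $F$ has no subfield of order $4$. So every $s$ occurs exactly once.

Multiplication by $[c]$ replaces $x,y,z$ by $cx,cy,cz$. A ring automorphism replaces them by their images under the induced automorphism of $F$.
\end{proof}

The group $F^*$ acts freely on its $3$-subsets, since $3$ does not divide $2^\Delta-1$. Choose a pair of columns $(a,b)$ for one hexagon in each orbit, and form a check matrix from all pairs $([c]a,[c]b)$ and all single columns $[c]$, $c\in F^*$. If $c$ is primitive, then multiplication by $[c]$ permutes the columns in cycles of length $2^\Delta-1$ and respects the pairs. The kernel is therefore a quasi-cyclic additive $1$-perfect code in $D\bigl((2^\Delta-1)(2^\Delta-2)/6,\ 0+(2^\Delta-1)\bigr)$. For $\Delta=3$, the partition is that of \cite[Sect.~6]{K16}.

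\section{Conclusion and open problems}

The sufficiency of \eqref{c1}--\eqref{c3} follows from one extension step, applied to the trivial group when $\Delta$ is even and to $\Z_4^3$ when $\Delta$ is odd. This step leaves freedom in the choice of $\theta$, of the orbit representatives, and of the blocks to be exchanged. We have not determined how many inequivalent codes arise from these choices. The wider problem of counting the inequivalent additive $1$-perfect codes with given parameters was posed in \cite{SHK} and is not addressed here.

\end{document}
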